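\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Pa}{{\mathcal P}}
\newcommand{\teq}{\equiv_{\mathrm{tot}}}
\newcommand{\gd}[2]{\langle #1\neq #2\rangle}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\res}{\mathsf{reset}}

\begin{document}
\title[Free programs over partial functions]{Equivalence of free programs over partial functions is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A program over uninterpreted operations and predicates is free if every path through it can be executed. Whether equivalence of free programs is decidable is a question going back to Paterson in 1967. We show that it is undecidable when the basic operations may fail to halt, even for programs with one loop, ten variables, one unary operation and one binary predicate. For total operations, which is the original setting, we do not settle decidability, but we show that no primitive recursive algorithm exists. Both results come from one syntactic class of free programs, whose equivalence problem is Ackermann-complete for total operations and $\Pi^0_1$-complete for partial ones. We also show that the extended {\em if-then-else} and {\em while-do} of Jackson and Stokes express every flowchart without auxiliary variables.
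\end{abstract}

\maketitle

\section{Motivation and definitions}

\subsection{Some terminology}
We write $\Pa(X)$ for the monoid of partial functions on a set $X$, composed from left to right, with identity $1$ and empty function $0$. For a predicate $\alpha$ on $X$ and $s,t\in\Pa(X)$, we follow Jackson and Stokes \cite{JS} in writing $\alpha[s,t]$ for {\em if $\alpha$ then $s$ else $t$}, and $(\alpha:s)$ for {\em while $\alpha$ do $s$}.

Fix a signature of operation and predicate symbols, and a finite set $V$ of variables. An {\em interpretation} is a nonempty set $A$ with a partial operation for each operation symbol and an everywhere-defined predicate for each predicate symbol. It is {\em total} if all of its operations are. The {\em states} are the elements of $X=A^V$. An {\em assignment} $x:=y$ or $x:=f(y_1,\dots,y_n)$ denotes an element of $\Pa(X)$, and a {\em test} $p(y_1,\dots,y_n)$ denotes a predicate on $X$. There is no test for equality. {\em Programs} are built from assignments, $1$ and $0$ by composition, {\em if-then-else} and {\em while-do}. For programs $P,Q$ we write
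\begin{align*}
&\bullet\quad P\equiv Q&&\text{if they denote the same function in every interpretation,}\\
&\bullet\quad P\teq Q&&\text{if they do so in every total interpretation.}
\end{align*}
The second relation is the classical strong equivalence of program schemes, with every variable regarded as an output. The first allows the basic operations, like the programs built from them, to be non-halting.

Let $T$ be the algebra of terms on generators $\bar x$, one for each $x\in V$, and let $\iota$ be the state $x\mapsto\bar x$. A {\em Herbrand interpretation} is $T$ with any choice of predicates. Starting from $\iota$, a path through the flow diagram of a program gives each variable a value in $T$ at each point. Each test on the path therefore examines an {\em atomic formula} $p(t_1,\dots,t_n)$. The program is {\em free} if no path examines the same atomic formula twice. Equivalently, every finite path from the entry is followed in some interpretation.

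\subsection{The equivalence problem}
The algebras of \cite{JS} are designed for equational reasoning about possibly non-halting programs. Their loop-free parts are finitely axiomatised there, and the article closes by asking how much axiomatisability and decidability survive once loops are present. When the basic programs are unrelated function symbols, equivalence of while programs is decidable (Ianov \cite{ianov}; see also Smolka et al.\ \cite{gkat}). It becomes undecidable if intersection is added (Goldblatt and Jackson \cite{GJ} with nested halting tests, and Nakamura \cite{nak} without them).

For programs with variables, Luckham, Park and Paterson \cite{LPP} proved that strong equivalence is undecidable. Their proof tests the same value more than once, so that it is undecidable whether a program can ever halt. Freeness removes this difficulty, since a free program can halt exactly when its flow diagram has a path to the exit. Whether equivalence of free programs is decidable has been open since Paterson's thesis \cite{pat}; see also Manna \cite[Chapter 4]{manna}.

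The known results on subclasses are positive. They cover progressive schemes \cite{pat}, the through schemes of Sabelfeld \cite{sab}, linear free liberal structured schemes (Danicic et al.\ \cite{dan}), and deterministic multitape automata (Harju and Karhum\"aki \cite{HK}); an account is given in \cite[\S1.4]{DHL}. The multitape case shows that equivalence can be decidable where inclusion is not, so undecidability of inclusion is no guide here.

\subsection{Clocked programs}
We work with programs that are free for a syntactic reason. Fix a variable $z$ and a unary operation symbol $f$, and let $\tau$ be the assignment $z:=f(z)$.

\begin{defn}
The {\em clocked} programs are those built from $1$ and the assignments to variables other than $z$, using composition and the constructions
\[
\alpha[\tau P,\tau Q]\qquad\text{and}\qquad(\alpha:\tau P)\,\tau,
\]
where $\alpha$ is a test whose first argument is $z$.
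\end{defn}

Number the tests along a path from $0$. In a clocked program, test number $i$ has first argument $f^i(\bar z)$. Hence every clocked program is free.

\begin{thm}\label{thm:partial}
The relation $\equiv$ on clocked programs is $\Pi^0_1$-complete, so equivalence of free programs over partial functions is undecidable. This remains true for programs with one loop and ten variables, over one unary operation and one binary predicate, and for pairs that are known to satisfy $P\teq Q$.
\end{thm}

A problem is in {\sc Ackermann} if it can be decided in time bounded by the Ackermann function of a primitive recursive function of the input size. Hardness refers to primitive recursive many-one reductions, and a hard problem is not primitive recursive (Schmitz \cite{schmitz}).

\begin{thm}\label{thm:total}
The relation $\teq$ on clocked programs is {\sc Ackermann}-complete. In particular, no algorithm decides strong equivalence of free programs in primitive recursive time.
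\end{thm}

Theorem \ref{thm:partial} answers Paterson's question for partial operations. For total operations, Theorem \ref{thm:total} gives only a lower bound on the class of all free programs, and decidability remains open.

The idea is as follows. A free program cannot find out whether two of its variables are equal, but a pair of runs can detect it. Suppose two runs differ only in a variable $w$, and that each copies either $x$ or $y$ into $w$ according to a test on $w$. If $x\neq y$ the runs may stay apart, while if $x=y$ they merge for good. So the question whether $w$ matters encodes a computation guarded by disequalities, and this suffices to simulate counters with resets. A single possibly undefined operation at the end then checks that the resets lost nothing.

The use of counters with resets has precedents. Benedikt, Duff, Sharad and Worrell \cite{BDSW} use them to prove Ackermann-hardness for polynomial automata, where an illegal step multiplies a register by zero. Boiret, Pi\'orkowski and Schmude \cite{BPS} obtain undecidability when substitution is added to such automata. In our setting there is no arithmetic, and the merging of two runs takes the place of multiplication by zero.

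Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:special} the upper bound in Theorem \ref{thm:total} along with two variants. Section \ref{sec:ext} gives an independent result on the expressive power of the operations of \cite{JS}, and some open problems.

\section{Lower bounds}\label{sec:lower}

In this section the signature consists of $f$ and a binary predicate $p$.

\subsection{Simulating disequalities}
Fix a variable $w$ other than $z$. The variables other than $z$ and $w$ are {\em data variables}. An {\em instruction} is an assignment $x:=y$ or $x:=f(y)$, or a {\em guard} $\gd xy$, where $x,y$ are data variables. A {\em block} is a finite sequence of instructions.

\begin{defn}
A {\em guarded system} $G$ consists of blocks $I,B_1,\dots,B_m,F$, where $m\geq1$. Its {\em traces} are the blocks $IB_{j_1}\cdots B_{j_n}F$ with $n\geq 0$. A trace is {\em successful} if, when its assignments are executed in $T$ from $\iota$, the variables $x$ and $y$ hold different terms at each guard $\gd xy$.
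\end{defn}

Guards are not programs. We turn a block $B$ into a program $\widehat B$ by replacing each guard $\gd xy$ with
\begin{align}
&\bullet\quad p(z,w)[\,\tau(w:=x),\ \tau(w:=y)\,].&\label{eq:guard}
\end{align}
The choice of a trace is left to the test $\beta=p(z,z)$. Put
\begin{align}
&\bullet\quad C_m=\widehat B_m,\qquad C_j=\beta[\,\tau\widehat B_j,\ \tau C_{j+1}]\quad(1\leq j<m),&\\
&\bullet\quad \widehat G=\widehat I\ (\beta:\tau C_1)\,\tau\ \widehat F.&
\end{align}
Then $\widehat G$ is clocked and has one loop. A halting run of $\widehat G$ {\em follows} a trace, determined by the answers it receives to $\beta$.

\begin{lem}\label{lem:merge}
In any interpretation, run $\widehat G$ from two states that agree on all variables except possibly $w$. If one run halts then so does the other, they follow the same trace, and their final states agree except possibly on $w$. If the final values of $w$ differ, then this trace is successful.
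\end{lem}
\begin{proof}
The variable $w$ is read only by the tests in \eqref{eq:guard}. The two branches of \eqref{eq:guard} are defined on the same states, and have the same effect on every variable other than $w$. By induction, the runs therefore reach the same instructions and the same tests $\beta$, in states that agree except possibly on $w$, and they apply $f$ to the same elements. This proves the first assertion.

Suppose that the trace is not successful. Then at some guard $\gd xy$ the variables $x,y$ hold the same term in the execution from $\iota$. In the given runs, the value of a data variable is obtained by evaluating its term at the initial values of the data variables. So at this guard $x$ and $y$ hold one and the same element in both runs. After \eqref{eq:guard} the two states are equal, whichever branches were taken, and they remain equal from then on.
\end{proof}

Let $\iota'$ be the state obtained from $\iota$ by the assignment $w:=z$.

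\begin{lem}\label{lem:apart}
Let $\theta$ be a successful trace of $G$. There is a Herbrand interpretation in which the runs of $\widehat G$ from $\iota$ and $\iota'$ both halt, follow $\theta$, and end with different values of $w$. If $f^N(\bar z)$ is the final value of $z$, neither run examines an atomic formula with first argument $f^N(\bar z)$.
\end{lem}
\begin{proof}
We define $p$ as the two runs proceed, keeping their values of $w$ different. These values are $\bar w$ and $\bar z$ at the start. When test number $i$ is reached, no formula $p(f^i(\bar z),t)$ has yet been given a truth value.

If the test is $\beta$, give $p(f^i(\bar z),f^i(\bar z))$ the value required to follow $\theta$. Otherwise the test belongs to a guard $\gd xy$. Let $t\neq t'$ be the current values of $w$, and make $p(f^i(\bar z),t)$ true and $p(f^i(\bar z),t')$ false. The new values of $w$ are those of $x$ and $y$, which differ because $\theta$ is successful.

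Only formulas with first argument $f^i(\bar z)$, $i<N$, are examined. All those not yet assigned may be given arbitrary truth values.
\end{proof}

The two lemmas give the following.

\begin{pro}\label{pro:guarded}
We have $(w:=z)\widehat G\teq\widehat G$ if and only if $G$ has no successful trace.
\end{pro}

\subsection{Simulating counters}
A {\em reset machine} $M$ has control states $0,\dots,k$, counters $c_1,\dots,c_d$ with values in $\mathbb N$, and a finite nonempty set of transitions $(i,\mathit{op},j)$. Here $i,j$ are control states and $\mathit{op}$ is one of $\inc_r$, $\dec_r$ and $\res_r$. These respectively add $1$ to $c_r$, subtract $1$ from $c_r$ (allowed only if $c_r>0$), and set $c_r$ to $0$. A run starts in control state $0$ with all counters zero, and is {\em accepting} if it ends in control state $k$. It is {\em exact} if every reset is applied to a counter that is already zero, and all counters are zero at the end.

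We use two known facts.
\begin{itemize}
\item[(A)] Whether a reset machine has an accepting run is {\sc Ackermann}-hard. This is the coverability problem for reset nets (Schnoebelen \cite{sch}; see also \cite{schmitz}).
\item[(B)] Whether a reset machine with $d=2$ has an exact accepting run is $\Sigma^0_1$-complete. In an exact run a reset is a test for zero, so this is the halting problem for two-counter machines that empty their counters before halting (Minsky \cite{minsky}).
\end{itemize}

We construct a guarded system $G_M$ with data variables $q,t,u,v$ and $x_r,y_r$ for $1\leq r\leq d$. A state in $T^V$ {\em represents} the configuration $(i,c_1,\dots,c_d)$ if the values of these variables satisfy
\begin{align}
&\bullet\quad q=f^i(t),\qquad x_r=f^{c_r+1}(y_r)\quad(1\leq r\leq d).&\label{eq:rep}
\end{align}
The variables $u$ and $v$ will count increments and decrements. Comparing such totals is the usual way of detecting loss in reset nets; see Araki and Kasami \cite{AK} and Dufourd, Finkel and Schnoebelen \cite{DFS}. We need the following blocks.
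\begin{itemize}
\item $I$ consists of $t:=q$, then $v:=u$, then $x_r:=f(y_r)$ for each $r$.
\item $S_i$ has stages $\ell=0,\dots,k$, in this order. Stage $\ell$ is the guard $\gd qt$ followed by $t:=f(t)$, except that the guard is omitted when $\ell=i$.
\item $N_j$ is $q:=t$ followed by $j$ copies of $q:=f(q)$.
\item $O(\inc_r)$ is $(x_r:=f(x_r))\,(u:=f(u))$.
\item $O(\dec_r)$ is $(y_r:=f(y_r))\,(v:=f(v))\,\gd{x_r}{y_r}$.
\item $O(\res_r)$ is $x_r:=f(y_r)$.
\end{itemize}
The system $G_M$ has initial block $I$, final block $F=S_k$, and one block $S_i\,O(\mathit{op})\,N_j$ for each transition $(i,\mathit{op},j)$. So each finite sequence of transitions gives a trace.

\begin{lem}\label{lem:counters}
A sequence of transitions gives a successful trace if and only if it is an accepting run of $M$. Suppose that it is, and that it contains $a$ increments and $b$ decrements. Then the following hold.
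\begin{enumerate}
\item We have $b\leq a$, with equality if and only if the run is exact.
\item The final value of $v$ is $f^b(\bar u)$.
\item The trace applies $f$ to the term $f^i(\bar u)$ if and only if $i<a$.
\end{enumerate}
\end{lem}
\begin{proof}
After $I$, the state represents the initial configuration. Suppose that a state represents a configuration with control state $h$. In $S_i$, the variables $q$ and $t$ are equal at the start of stage $\ell$ exactly when $\ell=h$. So all guards of $S_i$ hold if and only if $h=i$.

Each block $O(\mathit{op})$ changes the exponent of $f$ relating $x_r$ to $y_r$ as \eqref{eq:rep} requires. In $O(\dec_r)$ the guard is reached with $x_r=f^{c_r}(y_r)$, where $c_r$ is the old counter value, so it holds if and only if $c_r>0$. The block $N_j$ then establishes $q=f^j(t)$. Hence the guards in the block of a transition all hold exactly when that transition is enabled, and in that case the new state represents the next configuration. The first assertion follows by induction, the final block checking that the control state is $k$.

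The number $a-b$ is the sum of the final counter values and the values erased by resets, which proves (1). The generator $\bar u$ occurs only in the values of $u$ and $v$. Both equal $\bar u$ after $I$, and $f$ is then applied $a$ times to $u$ and $b$ times to $v$. This proves (2), and with (1) it proves (3).
\end{proof}

By Proposition \ref{pro:guarded} and Lemma \ref{lem:counters}, we have $(w:=z)\widehat G_M\teq\widehat G_M$ if and only if $M$ has no accepting run. The construction takes polynomial time, so (A) gives the lower bound in Theorem \ref{thm:total}.

\begin{cor}\label{cor:hard}
The relation $\teq$ is {\sc Ackermann}-hard on clocked programs with one loop.
\end{cor}

\subsection{Partial operations}
If $f$ is partial, computing $f(v)$ and discarding the result may cause a program to be undefined. It cannot do so if the same application of $f$ was made earlier in the run. By Lemma \ref{lem:counters}, that is the case precisely when the simulated run is not exact. We therefore put
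\begin{align}
&\bullet\quad K=p(z,w)[\,\tau(w:=f(v)),\ \tau\,]\,(w:=z),\qquad P_M=\widehat G_M\,K.&
\end{align}
The program $P_M$ is clocked, and has one loop and $2d+6$ variables.

\begin{pro}\label{pro:exact}
For every reset machine $M$ we have $(w:=z)P_M\teq P_M$. Moreover, $(w:=z)P_M\equiv P_M$ if and only if $M$ has no exact accepting run.
\end{pro}
\begin{proof}
Suppose that the two programs differ at a state $s$ of some interpretation. By Lemma \ref{lem:merge}, both runs of $\widehat G_M$ halt, in states that agree except on $w$. These states do differ on $w$, since otherwise $K$ would treat them alike. So the common trace is successful, and it comes from an accepting run of $M$. Let $a,b$ be as in Lemma \ref{lem:counters}.

Both branches of $K$ begin with $\tau$, and $K$ ends by overwriting $w$. So $K$ can distinguish the two states only if $f$ is undefined at the value of $v$, which is $f^b(s(u))$. This is impossible in a total interpretation, proving the first assertion. It is also impossible if $b<a$, for then the runs have already applied $f$ to this element. Hence $b=a$, and the run of $M$ is exact.

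Conversely, suppose that $M$ has an exact accepting run, with $a$ increments. Apply Lemma \ref{lem:apart} to its trace. Let $w_1\neq w_2$ be the final values of $w$ in the runs from $\iota$ and $\iota'$, and let $f^N(\bar z)$ be the final value of $z$. We may take $p(f^N(\bar z),w_1)$ to be true and $p(f^N(\bar z),w_2)$ to be false. Now remove the single element $f^a(\bar u)$ from the domain of $f$. The two runs of $\widehat G_M$ are unaffected, by Lemma \ref{lem:counters}(3) and because $\tau$ applies $f$ only to terms $f^i(\bar z)$. Both end with $v=f^a(\bar u)$. So $P_M$ is undefined at $\iota$, while $(w:=z)P_M$ is defined there.
\end{proof}

For the upper bound, freeness is not needed.

\begin{lem}\label{lem:finite}
If $P\not\equiv Q$, then $P$ and $Q$ differ in a finite interpretation.
\end{lem}
\begin{proof}
Suppose that they differ at a state $s$, so that at least one of them halts from $s$. Let $A_0$ be the finite set of elements occurring in the one or two halting runs. Restrict the predicates to $A_0$, and let an operation be defined on a tuple from $A_0$ only when its original value exists and lies in $A_0$. The halting runs from $s$ survive, and every halting run in the new interpretation is a halting run in the old one. So the programs still differ at $s$.
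\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Equality of two programs in a given finite interpretation is decidable, so $\equiv$ is in $\Pi^0_1$ by Lemma \ref{lem:finite}. Hardness, with the stated restrictions, follows from (B) and Proposition \ref{pro:exact} with $d=2$.
\end{proof}

A finite interpretation can be copied into $\mathbb N$, with operations undefined and predicates false elsewhere. So by Lemma \ref{lem:finite}, the relation $\equiv$ is unchanged if we allow only partial recursive operations and recursive predicates, the model that motivates \cite{JS}.

\begin{cor}
The equations between clocked programs that hold for all partial recursive operations and recursive predicates are not recursively enumerable. Hence no sound and effective proof system derives them all.
\end{cor}

\section{Some special cases}\label{sec:special}

\subsection{Clocked programs with total operations}
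A {\em polynomial automaton} over a finite alphabet consists of an initial vector in $\mathbb Q^n$, a polynomial map $\mathbb Q^n\to\mathbb Q^n$ for each letter, and an output polynomial. Its output on a word is found by applying the maps of the successive letters to the initial vector and then evaluating the output polynomial. Whether the output is zero on all words is a problem in {\sc Ackermann} \cite{BDSW}. We reduce to this problem. (For decidability alone, one could instead use the analysis of disequality guards by M\"uller-Olm, R\"uthing and Seidl \cite{MRS}.)

\begin{proof}[Proof of Theorem \ref{thm:total}]
In view of Corollary \ref{cor:hard}, only the upper bound remains. Let $P,Q$ be clocked programs over any signature. If they differ at a state $s$ of a total interpretation, then they differ at $\iota$ in a Herbrand interpretation: pull the predicates back along the homomorphism $\bar x\mapsto s(x)$.

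A {\em position} in a program is an occurrence of a test, or the exit. A {\em joint path} is a pair of paths, one in $P$ and one in $Q$, that run from the entry to a position and pass through the same number of tests. It is {\em consistent} if, whenever the two paths receive different answers at test number $i$, they examine different atomic formulas there. Tests with different numbers have different first arguments. So a joint path is consistent exactly when some Herbrand interpretation causes both of its paths to be followed.

It follows that $P\teq Q$ fails if and only if some consistent joint path ends
\begin{itemize}
\item with both programs at the exit, in different states, or
\item with exactly one program at the exit.
\end{itemize}
In the second case, the other program either fails to halt or halts with a different value of $z$.

The polynomial $\pi(m,n)=(m+n)^2+m$ is injective on $\mathbb N^2$. Give each generator, operation symbol and predicate symbol $g$ its own number $n_g$, and code terms and atomic formulas by
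\[
\#g(t_1,\dots,t_r)=\pi\big(n_g,\pi(\#t_1,\dots\pi(\#t_r,0)\dots)\big),
\]
read as $\pi(n_g,0)$ when $r=0$. This coding is injective, and every assignment acts polynomially on codes.

Our automaton has a coordinate for the code of each variable in each program, and a coordinate $e_{ab}$ for each pair of positions $a$ of $P$ and $b$ of $Q$. Initially the codes are those at the first pair of positions reached, the coordinate $e_{ab}$ of that pair is $1$, and those of all other pairs are $0$. A letter consists of a pair $(a,b)$ of tests and an answer to each. It determines the assignments that lead to the next pair $(a',b')$ of positions. The map of this letter updates the codes accordingly, sets $e_{a'b'}$ to $e_{ab}\Delta$, and sets the coordinates of all other pairs to $0$. Here $\Delta=1$ if the answers agree, and otherwise $\Delta$ is the difference of the codes of the two formulas examined.

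After a word has been read, $e_{ab}\neq0$ exactly when the word describes a consistent joint path ending at $(a,b)$. In particular at most one such coordinate is nonzero. Take as output
\[
e_{\mathrm{exit},\mathrm{exit}}\sum_{x\in V}(x_P-x_Q)^2+\sum e_{ab},
\]
where $x_P,x_Q$ are the two codes for $x$, and the second sum is over the pairs containing exactly one exit. This output is zero on all words if and only if $P\teq Q$. The construction is primitive recursive, so the result follows.
\end{proof}

\subsection{Unary predicates}
The binary predicate can be traded for a binary operation. Some care is needed, because the value to be tested may now be undefined.

\begin{pro}
On free programs with one loop, over one binary operation $g$ and one unary predicate $p_1$, the relation $\equiv$ is undecidable and $\teq$ is {\sc Ackermann}-hard.
\end{pro}
\begin{proof}
Read $f(y)$ as $g(y,y)$ throughout. Take new variables $e,e',r$, and put
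\[
\rho=(r:=g(z,e))\,(r:=g(z,e'))\,(r:=g(z,w)).
\]
Replace \eqref{eq:guard} and $K$ respectively by
\begin{align*}
&\bullet\quad\rho\,(e:=x)\,(e':=y)\ p_1(r)[\,\tau(w:=e),\ \tau(w:=e')\,]\,(r:=z),&\\
&\bullet\quad\rho\ p_1(r)[\,\tau(w:=g(v,v)),\ \tau\,]\,(w:=z)\,(r:=z).&
\end{align*}
Replace $\beta$ by $p_1(r)$, executing $r:=g(z,z)$ just before each evaluation of it. The two programs to be compared now begin with $w:=e$ and with $w:=e'$.

Test number $i$ examines a formula $p_1(g(z_i,t))$, where the successive values $z_i$ of $z$ are distinct terms. So the programs are free, and the proof of Lemma \ref{lem:apart} applies. Whenever $\rho$ begins, $w$ has the value of $e$ or of $e'$. The two runs therefore apply $g$ to the same set of pairs in $\rho$, and the proof of Lemma \ref{lem:merge} applies. Lemma \ref{lem:counters} is unchanged. In the proof of Proposition \ref{pro:exact}, remove $(f^a(\bar u),f^a(\bar u))$ from the domain of $g$. The added assignments are unaffected, since their first argument is always some $z_i$.
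\end{proof}

\subsection{Freeness of the halting paths}
Theorem \ref{thm:partial} also has a consequence for total operations. Call a program {\em weakly free} if every path from its entry to its exit is followed in some total interpretation. Here $0$ is regarded as a dead end of the flow diagram.

\begin{cor}\label{cor:weak}
The relation $\teq$ is undecidable on weakly free programs.
\end{cor}
\begin{proof}
Take a new unary predicate $\delta$. In the programs of Proposition \ref{pro:exact}, replace each assignment $x:=f(y)$ by $\delta(y)[\,x:=f(y),\,0\,]$. In a total interpretation, the new programs denote what the old ones denote when $f$ is restricted to $\delta$. Every partial operation arises as such a restriction. So the new programs are related by $\teq$ exactly when the old ones are related by $\equiv$. A path to the exit takes the true branch at every test $\delta(y)$ and repeats no other atomic formula. It is therefore followed in a Herbrand interpretation with $\delta$ always true.
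\end{proof}

So a positive solution to Paterson's original problem would have to use the fact that the paths which cannot reach the exit are executable too.

\section{Extensions and some open problems}\label{sec:ext}

\subsection{Extended {\em while-do}}
Our lower bounds use structured programs, and so apply to flowcharts as well. In general, flowcharts are more expressive if no auxiliary variables are allowed (Kozen and Tseng \cite{KT}). Indeed, ten Cate and Kapp\'e \cite{tCK} showed that no finite set of deterministic operations definable in Kleene algebra with tests expresses all flowcharts, and Kapp\'e \cite[\S5]{kappe} raised the possibility of using operations from outside that algebra. We show that the two operations introduced in \cite{JS} suffice.

We now work in $\Pa(X)$ for an arbitrary set $X$. The {\em extended if-then-else} $(t,\alpha)[g,h]$ sends $x$ to $g(x)$ if $t(x)$ satisfies $\alpha$, and to $h(x)$ if it does not. The {\em extended while-do} $((t,\alpha):g)$ applies $g$ for as long as the value of $t$ at the current point satisfies $\alpha$. Both are undefined if a required value of $t$ is undefined. A {\em W-term} is built from function symbols, $1$ and $0$ by composition and these two operations, using Boolean combinations of finitely many test symbols. An {\em atom} is an atom of the free Boolean algebra on those symbols.

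A {\em flowchart} has finitely many nodes, one of them initial. Each node $n$ has a W-term $t_n$, its {\em probe}, and one outgoing edge for each atom. Each edge $d$ has a W-term $a_d$, its {\em action}, and leads to a node or to the exit. At node $n$ and point $x$, a run selects the edge $d$ whose atom is satisfied by $t_n(x)$, and continues from $a_d(x)$. Ordinary flowcharts are those in which every probe is $1$.

\begin{thm}
For every flowchart one can construct a W-term that denotes the same partial function in every interpretation.
\end{thm}
\begin{proof}
By a {\em tree} we mean a finite decision tree in which each internal vertex carries a W-term and has one child for each atom, and each leaf carries a pair $(r,d)$ of a W-term and a label. To evaluate it at $x$, evaluate the terms on the way down at the same point $x$, following the atoms of their values. The value at a leaf $(r,d)$ is $(r(x),d)$. By inserting a vertex carrying $r$ above each leaf, we may assume that the value is defined whenever a leaf is reached. Trees have the following two properties.
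\begin{itemize}
\item A tree can be {\em continued} by other trees: replace a leaf $(r,d)$ by the tree chosen for $d$, with all of its terms prefixed by $r$.
\item If a W-term is chosen for each leaf, then the function that applies the term of the leaf reached is a W-term, by nested extended {\em if-then-else}.
\end{itemize}

Let $E$ be a set of edges, none leading to the exit. Put $R^E_n(x)=(y,d)$ if the run from node $n$ and point $x$ selects an edge outside $E$, where $d$ is the first such edge and $y$ is the point at which it is selected. Otherwise $R^E_n(x)$ is undefined. We prove by induction on $|E|$ that every $R^E_n$ is given by a tree. The theorem follows by taking for $E$ all edges not leading to the exit, and then applying the action of the edge returned.

Suppose first that all edges in $E$ have the same atom $\alpha$; this includes $E=\varnothing$. While it stays in $E$, the run follows a fixed sequence of nodes. If this sequence is finite, a tree is immediate. Otherwise it enters a cycle, and by continuation we may assume that $n$ lies on the cycle. Let $c$ be the composite of the actions around the cycle. Let $s_1,\dots,s_\ell$ be its probes, each prefixed by the actions that precede it. There is a W-term $t$ that examines $s_1,\dots,s_\ell$ in turn and returns the first value outside $\alpha$, or the value of $s_\ell$ if there is none. Then $((t,\alpha):c)$ performs all the complete circuits. It remains to continue with the tree for one incomplete circuit.

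Now suppose that $d,d'\in E$ have different atoms $\alpha,\gamma$. A {\em round} is a part of a run that proceeds until it has traversed $d$, and then until it has traversed $d'$. Applying the induction hypothesis to $E\setminus\{d\}$ and $E\setminus\{d'\}$, we obtain a tree $U_n$ for one round from $n$. It returns $(y,\mathit{done})$ if the round is completed within $E$, ending at the point $y$. It returns $R^E_n(x)$ if an edge outside $E$ is selected first, and is undefined otherwise.

Completed rounds end at the target $m$ of $d'$. Put $U=U_m$, and let $U^2$ be $U$ continued by $U$ at the label $\mathit{done}$. There are W-terms $c,h,h'$ such that, whenever $U(x)=(y,\mathit{done})$, we have $c(x)=y$, the point $h(x)$ satisfies $\alpha$, and the point $h'(x)$ satisfies $\gamma$. For $h$ and $h'$ take the values of the probes that selected $d$ and $d'$ in that round. Let $t$ be the W-term that applies $h$ if $U^2$ returns the label $\mathit{done}$, and applies $h'$ if it returns any other label. Put $L=((t,\alpha):c)$.

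Suppose that the first round from $(m,x)$ is completed. Then $t(x)$ satisfies $\alpha$ if the second round is completed, satisfies $\gamma$ if the second round leaves $E$, and is undefined otherwise. By induction on the iterations, $L(x)$ is the point at which the last completed round begins, provided that the run leaves $E$, and is undefined if it does not. Hence $R^E_m(x)=U^2(L(x))$. So a tree for $R^E_m$ is obtained from $U$ by replacing each leaf labelled $\mathit{done}$ with $U^2$, prefixed by $L$. Finally, $R^E_n$ is $U_n$ continued by this tree at the label $\mathit{done}$.
\end{proof}

\subsection{Total operations}
Partiality was needed only for the last step of our reduction, where it compares the number of increments with the number of decrements. We do not know whether free programs can make this comparison with total operations.

\begin{problem}
Is $\teq$ decidable on all free programs? If so, is it in {\sc Ackermann}?
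\end{problem}

\subsection{Unary signatures}
The undecidability theorem of \cite{LPP} needs only unary operations and predicates. Our constructions use a binary symbol to attach the clock to the value being tested.

\begin{problem}
Is $\equiv$ decidable on free programs in which all operations and predicates are unary?
\end{problem}

\end{document}
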